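\documentclass[11pt,reqno]{amsart}

\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Gaussian prime labelings of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a positive integer $n$, let $\Gamma_n$ consist of the first $n$
Gaussian integers in the spiral order of Klee, Lehmann and Park.
We prove that the vertices of every tree of order $n$ can be labeled
bijectively by $\Gamma_n$ so that adjacent vertices receive coprime
labels.  This proves their conjecture, the Gaussian analogue of the
Entringer--Tout conjecture on prime trees.  It was previously known
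for $n\le72$ and for special families of trees.  The proof rests on a
degree condition that does not depend on the tree: a graph of order
$n$ whose $j$th largest degree is at least $n-j$ for every $j$
contains every tree of order $n$.  We prove a version of this
condition that allows half of the graph to be an independent set,
and we verify it for the coprime graph of $\Gamma_n$ for every $n$.
\end{abstract}

\maketitle

\section{Introduction}

Two Gaussian integers are \emph{coprime} if their only common
divisors are units.  Every nonzero Gaussian integer has exactly one
associate $a+bi$ with $a\ge1$ and $b\ge0$.  For an integer $k\ge0$, put
\[
 Q_k:=\{a+bi:1\le a\le k,\ 0\le b\le k-1\}.
\]
The \emph{spiral order} runs through the sets $Q_k\setminus Q_{k-1}$
for $k=1,2,\ldots$ in turn.  For odd $k$ it lists this set as
\[
 k,\ k+i,\ \ldots,\ k+(k-1)i,\ (k-1)+(k-1)i,\ \ldots,\ 1+(k-1)i,
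\]
and for even $k$ it uses the reverse list.  Thus the order begins
\[
 1,\ 1+i,\ 2+i,\ 2,\ 3,\ 3+i,\ 3+2i,\ 2+2i,\ 1+2i,\ 1+3i,\ \ldots.
\]
We write $\Gamma_n$ for the set of its first $n$ terms.  A
\emph{Gaussian prime labeling} of a graph of order $n$ is a bijection
from its vertex set to $\Gamma_n$ under which adjacent vertices have
coprime labels.  Our main result is the following.

\begin{theorem}\label{thm:main}
Every tree has a Gaussian prime labeling.
\end{theorem}

The definition is due to Klee, Lehmann and Park \cite{KLP}, who
constructed such labelings for several families of trees.
Theorem~\ref{thm:main} proves their conjecture that all trees have
one; see \cite{KLP,LP}.  Lehmann and Park \cite{LP} verified the
conjecture for trees with at most $72$ vertices.  We know of no
earlier proof even for sufficiently large trees.

The model for the conjecture is a problem from around 1980.
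Entringer conjectured that every tree of order $n$ can be labeled
by $1,2,\ldots,n$ so that adjacent labels are coprime; the conjecture
first appeared in \cite{TDH}.  Pikhurko \cite{Pikhurko} proved it for
$n\le50$, and Haxell, Pikhurko and Taraz \cite{HPT} proved it for all
sufficiently large $n$.  In 2026, Ho \cite{Ho} gave a
computer-assisted proof for all $n$, and Chen and Li \cite{ChenLi}
gave a computer-assisted proof of the analogue for the labels
$1,3,\ldots,2n-1$.

A difficulty in such problems is that a label placed at a vertex of
large degree restricts many other vertices.  We avoid it by labeling
the tree from the leaves toward the root, so that each label
restricts only the parent of its vertex.  At each vertex we use the
hardest label that fits.  This gives a sufficient condition in which
the degrees of the tree do not appear.

\begin{theorem}\label{thm:degree}
Let $H$ be a graph of order $n$.  Suppose that, for each
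$1\le j\le n$, at least $j$ vertices of $H$ have degree at least
$n-j$.  Then $H$ contains every tree of order $n$.
\end{theorem}

Merris \cite{Merris} proved this for the connected antiregular
graph, whose degrees take all the values $1,2,\ldots,n-1$.

Theorem~\ref{thm:degree} is not suited to coprime graphs, in which
half of the labels share a prime factor.  We therefore need a
version with two classes of labels.  Let $\mathcal L$ be a finite set
whose elements $t$ have nonnegative integer \emph{costs} $c(t)$.
We call $\mathcal L$ \emph{well ranked} if the condition
\begin{equation*}
 \#\{t\in\mathcal L:c(t)<j\}\ge j
 \tag{$R_j$}
\end{equation*}
holds for every integer $j$ with $1\le j\le|\mathcal L|$.

\begin{theorem}\label{thm:two-classes}
Let $n$ and $r$ be positive integers with $n\le2^{r+2}$.  Let $H$ be a
graph whose vertex set is partitioned into sets $O$ and $E$, with
$|O|=\lceil n/2\rceil$ and $|E|=\lfloor n/2\rfloor$.  For a vertex $t$,
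let $c_0(t)$ be its number of nonneighbors in the class not
containing $t$, and put
\begin{equation}\label{eq:cost}
 c(t):=
 \begin{cases}
  c_0(t)+r,&\text{if $t\in O$ and $t$ has a nonneighbor in
                  $O\setminus\{t\}$},\\
  c_0(t),&\text{otherwise}.
 \end{cases}
\end{equation}
If $O$ and $E$ are well ranked, then $H$ contains every tree of
order $n$.
\end{theorem}

Treating difficult labels first, and bounding the number of labels
with few coprime partners, goes back at least to the work of
Pomerance and Selfridge \cite{PS} on coprime mappings.  The closest
earlier criterion that we know is \cite[Lemma~3.1]{ChenLi}.  There one
side of a bipartite graph is labeled in advance, and the rank of each
remaining label is compared with a sum of degrees in that graph.
Theorem~\ref{thm:two-classes} compares the rank only with a number of
labels.  It reduces Theorem~\ref{thm:main} to inequalities about
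$\Gamma_n$ alone.

We prove these inequalities using a lattice point bound of
Nosarzewska \cite{Nosarzewska} and explicit estimates of Bennett,
Martin, O'Bryant and Rechnitzer \cite{BMOR} for primes congruent to
$1$ modulo $4$.  The remaining numerical checks are displayed and can
be repeated by hand.  We do not use the result for $n\le72$.

Section~\ref{sec:greedy} gives the greedy construction, and
Section~\ref{sec:two-classes} proves Theorem~\ref{thm:two-classes}.
Section~\ref{sec:counting} counts multiples and primes in $\Gamma_n$.
Sections~\ref{sec:small} and~\ref{sec:large} verify the conditions
$(R_j)$ for $n<1444$ and $n\ge1444$, respectively.

\section{A spanning tree from a greedy labeling}
\label{sec:greedy}

Let $G$ and $H$ be graphs of the same order.  We call the vertices of
$H$ \emph{labels}.  Fix a linear order on $V(G)$ and partitions
\[
 V(G)=V_1\cup\cdots\cup V_s,\qquad
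 V(H)=\mathcal L_1\cup\cdots\cup\mathcal L_s,\qquad
 |V_k|=|\mathcal L_k|.
\]
A \emph{partial labeling} assigns distinct labels to an initial
segment of $V(G)$, using labels from $\mathcal L_k$ on $V_k$.  Given a
partial labeling and an unused label $t$, we say that a vertex $v$ is
\emph{blocked for $t$} if some earlier neighbor of $v$ carries a label
that is not adjacent to $t$ in $H$.  The vertex $v$ itself may be
labeled or unlabeled.

\begin{lemma}\label{lem:greedy}
Suppose that costs are given for which every $\mathcal L_k$ is well
ranked.  Suppose also that, for every partial labeling and every
unused label $t\in\mathcal L_k$, at most $c(t)$ vertices of $V_k$ are
blocked for $t$.  Then $H$ contains a copy of $G$.
\end{lemma}

\begin{proof}
List each $\mathcal L_k$ as $t_1,t_2,\ldots$ in order of nondecreasing
cost.  Condition $(R_j)$ says that $c(t_j)<j$.  Process the vertices
of $G$ in order.  Give $v\in V_k$ the unused label of $\mathcal L_k$
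with largest index among those for which $v$ is not blocked.  If this
is always possible, the result is a copy of $G$ in $H$.

Suppose that the process stops at $v\in V_k$.  Since $v$ has no label,
some label of $\mathcal L_k$ is unused.  Let $t_j$ be the one with
least index.  The labels $t_1,\ldots,t_{j-1}$ were given to $j-1$
vertices of $V_k$ while $t_j$ was unused.  By the rule of choice, each
of these vertices was blocked for $t_j$, and it remains so.  The
vertex $v$ is also blocked for $t_j$.  Hence $j\le c(t_j)$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Take $s=1$, and let $c(t):=n-1-\deg_H(t)$.  By hypothesis, $V(H)$ is
well ranked.  Root the tree, and order its vertices so that children
precede their parents.  Every vertex has at most one later neighbor,
so each nonneighbor of $t$ blocks at most one vertex for $t$.
Lemma~\ref{lem:greedy} applies.
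\end{proof}

\section{Labelings with two classes}
\label{sec:two-classes}

The labels in $E$ will be placed on an independent set of size
$\lfloor n/2\rfloor$.  We choose this set so that a few vertices meet
all the edges in its complement.  Ho \cite{Ho} uses such a partition
with at most $\lfloor\log_2(n-2)\rfloor+2$ exceptional vertices.  We
need a slightly smaller number and include a proof.

\begin{lemma}\label{lem:balance}
Let $T$ be a tree of order $n\le2^{r+2}$ that is not a star.  Then
$V(T)$ can be partitioned into sets $A$, $B$ and $K$ such that $A$ and
$B$ are independent, $|A|=\lfloor n/2\rfloor$, and $|K|\le r$.
\end{lemma}

\begin{proof}
Root $T$.  Begin with $K$ empty and with $A$ and $B$ the two color
classes, where $|A|\ge|B|$.  Since $T$ is not a star, $|B|\ge2$.  The
\emph{surplus} $d:=|A|-\lfloor n/2\rfloor$ therefore satisfies
$1\le d+1<2^{r+1}$.  We show that, if $d\ge1$, we can add at most one
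vertex to $K$ and obtain a partition with $A$ and $B$ independent and
with surplus between $0$ and $(d-1)/2$.  Each such step at least
halves $d+1$, so the surplus is zero after at most $r$ steps.

Give the vertices of $A$, $B$ and $K$ the weights $1$, $-1$ and $0$,
respectively.  Let $w(v)$ be the total weight of $v$ and its
descendants.  At the root this is $|A|-|B|\ge2d-1\ge d$.  Choose a
vertex $v$ of greatest depth with $w(v)\ge d$, and put it in $K$.  The
surplus becomes $d_1:=d-1$ if $v$ was in $A$, and $d_1:=d$ otherwise.
In both cases the children $u$ of $v$ satisfy
\[
 w(u)\le d_1,\qquad \sum_u w(u)\ge d_1.
\]

If $d_1=0$, the step is complete.  Otherwise, select the children
with $w(u)>0$ in order of nonincreasing $w(u)$, stopping before their
sum would exceed $d_1$.  At least one child is selected.  Let $W$ be
the selected sum.  Either $W=d_1$, or the next value is at most $W$
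and greater than $d_1-W$.  Thus $d_1/2<W\le d_1$.  Interchange $A$ and
$B$ within the subtrees of the selected children.  Both sets remain
independent, because these subtrees are joined to the rest of $T$
only through $v\in K$.  The new surplus is the integer $d_1-W$, and
$0\le d_1-W<d/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two-classes}]
By $(R_1)$, some label in $O$ has cost zero.  Since $r\ge1$, it is
adjacent to all other labels.  This handles stars, including all
trees of order at most three.

For any other tree, take the partition in Lemma~\ref{lem:balance}.
We use the labels $E$ on $A$ and the labels $O$ on $B\cup K$.  Root the
tree.  Direct each edge between $B$ and $K$ toward $K$, and direct
every other edge from child to parent.  An oriented tree has no
directed cycle, so we can order the vertices with every edge pointing
to its later endpoint.

Every edge between $A$ and $B\cup K$ points from child to parent.
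Consequently, for a label $t$ in either class, each of its $c_0(t)$
nonneighbors in the other class blocks at most one vertex of the part
on which $t$ may be used.  There are no edges within $A$, so this
accounts for all blocked vertices when $t\in E$.  Every edge within
$B\cup K$ has its later endpoint in $K$.  Hence, for $t\in O$, labels
from $O$ block at most $r$ further vertices of $B\cup K$, and they
block none if $t$ is adjacent to all of $O\setminus\{t\}$.  The costs
\eqref{eq:cost} therefore satisfy the hypothesis of
Lemma~\ref{lem:greedy}.
\end{proof}

\section{Counting multiples and primes in the spiral}
\label{sec:counting}

A Gaussian integer is \emph{even} if it is divisible by $1+i$, and
\emph{odd} otherwise.  Consecutive terms of the spiral differ by a
unit, so their parities alternate.  Thus the sets $O$ and $E$ of odd
and even elements of $\Gamma_n$ have the sizes required in
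Theorem~\ref{thm:two-classes}.  From now on, $H$ is the graph on
$\Gamma_n$ in which distinct coprime labels are adjacent, and costs
are given by \eqref{eq:cost}.  We write $N$ for the size of the class
under consideration, and put
\[
 m:=\lfloor\sqrt n\rfloor,\qquad x:=m^2,\qquad X:=m^2+(m+1)^2,\qquad
 h:=\frac n2,\qquad y:=\frac{(m+1)^2}2.
\]
Then $|N-h|\le1/2$ and $Q_m\subseteq\Gamma_n\subseteq Q_{m+1}$.

We identify associates when counting divisors, multiples and primes.
Every label has norm at most $X$, and every nonzero Gaussian integer
of norm at most $x$ is a label.  The letter $\pi$ denotes an odd
Gaussian prime, and $q:=|\pi|^2$ is its norm.  Sums and products
involving $q$ run over the primes $\pi$, so a norm may occur twice.
For odd $\delta$, let $e(\delta)$ and $o(\delta)$ be the numbers of
multiples of $\delta$ in $E$ and $O$.  Then
\begin{equation}\label{eq:union}
 c(t)\le r+\sum_{\pi\mid t}e(\pi)\quad(t\in O),\qquad
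 c(t)\le\sum_{\pi\mid t}o(\pi)\quad(t\in E).
\end{equation}

Nosarzewska's theorem \cite{Nosarzewska} states that a compact convex
plane region of area $S$ and perimeter $\ell$ contains more than
$S-\ell/2$ and at most $S+\ell/2+1$ points of $\mathbb Z^2$.

\begin{lemma}\label{lem:multiples}
Let $\delta$ be odd and have norm $d$.  Then
\begin{gather}
 e(\delta)\le\frac yd+\sqrt{\frac yd},\qquad
 o(\delta)\le\left(\sqrt{\frac yd}+\frac12\right)^2,
 \label{eq:square-upper}\\
 \min\{e(\delta),o(\delta)\}\ge\frac x{2d}-\sqrt{\frac x{2d}}-\frac14,
 \label{eq:square-lower}\\
 e(\delta)\le\frac X{2d},\qquad o(\delta)\le\frac X{2d}+\frac12.
 \label{eq:disc}
\end{gather}
\end{lemma}

\begin{proof}
The even multiples of $\delta$, including zero, form a square lattice
with cells of area $2d$.  The odd multiples form a translate of it.
The four associates of each label lie in the square
$[-m-1,m+1]^2$, and every nonzero Gaussian integer in $(-m,m)^2$ is an
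associate of a label.  Nosarzewska's theorem, applied after rescaling
to the first square and to closed squares exhausting the second,
gives \eqref{eq:square-upper} and \eqref{eq:square-lower}.

For \eqref{eq:disc}, count the possible quotients by $\delta$.  It
suffices to show that at most $w/2$ nonzero even Gaussian integers,
and at most $(w+1)/2$ odd ones, have norm at most $w$.  The same
theorem for a disc bounds these numbers by $0.3927w+0.5554\sqrt w$ and
by this quantity plus $1/4$.  This is enough for $w\ge27$.  The even
and odd norms below $27$, with multiplicity, are
\begin{equation}\label{eq:norm-lists}
 2,4,8,10,10,16,18,20,20,26,26
 \qquad\text{and}\qquad
 1,5,5,9,13,13,17,17,25,25,25.
\end{equation}
The $k$th terms of these lists are at least $2k$ and $2k-1$,
respectively.
\end{proof}

For the two primes of norm $5$ we need a bounded error.

\begin{lemma}\label{lem:five}
If $\pi$ has norm $5$, then $e(\pi)$ and $o(\pi)$ are at most
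$M_5:=\lfloor n/10+2.4\rfloor$.
\end{lemma}

\begin{proof}
The multiples of $\pi$ of a given parity form a residue class modulo
$(1+i)\pi$.  Up to a reflection, this is the set $\Lambda$ of points
$(a,b)$ for which $a+3b$ has a given residue modulo $10$.  Define the
discrepancy of a finite set $Y\subset\mathbb Z^2$ as
$|Y\cap\Lambda|-|Y|/10$.  Ten consecutive points in a row or column
have discrepancy zero.  Hence a segment of a row or column has
discrepancy at most $0.9$.  By removing full periods and taking
complements within a period, we also see that the discrepancy of any
rectangle equals, up to sign, that of a block of $u\times v$ points
with $u,v\le5$.

Two points of $\Lambda$ in such a block differ by $\pm(3,-1)$,
$\pm(1,3)$, $\pm(4,2)$ or $\pm(2,-4)$.  These are the sides and
diagonals of a square cell of $\Lambda$.  Thus the block contains at
most four points of $\Lambda$, and two, three or four points force
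$uv\ge8$, $20$ or $25$, respectively.  If $uv>15$, then the block
contains a $4\times4$ block, on which $a+3b$ takes every residue.
The discrepancy of a rectangle therefore lies between $-1.5$ and
$1.5$.  Finally, $\Gamma_n$ is the disjoint union of a rectangle and a
possibly empty segment.
\end{proof}

Let $P(w)$ count the odd Gaussian primes of norm at most $w$.  Each
rational prime $p\equiv1\pmod4$ gives two primes of norm $p$, and each
$p\equiv3\pmod4$ gives one of norm $p^2$.  The norms below $53$ are
\begin{equation}\label{eq:prime-norms}
 5,\ 5,\ 9,\ 13,\ 13,\ 17,\ 17,\ 29,\ 29,\ 37,\ 37,\ 41,\ 41,\ 49.
\end{equation}
We use the following cases of \cite[Corollaries~1.6 and~1.7]{BMOR},
in which $p$ runs over the rational primes congruent to $1$ modulo $4$
and $\log$ is the natural logarithm:
\begin{equation}\label{eq:BMOR}
 \sum_{p\le w}1>\frac w{2\log w}\quad(w\ge800),\qquad
 \Bigl|\sum_{p\le w}\log p-\frac w2\Bigr|<\frac{0.4w}{\log w}
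 \quad(w\ge1000).
\end{equation}

\begin{lemma}\label{lem:primes}
The following estimates hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $w\ge0$, we have $P(w)\le(w+4)/3$.
\item If $x\ge1444$, then $P(w)\ge w/\log x$ for $89\le w\le x$, and
$P(x)-P(0.7x)\ge0.1x/\log x$.
\item For $w\ge25$,
\[
 \sum_{q\ge9}q^{-2}<0.0432,\qquad \sum_{q\ge9}q^{-3/2}<0.2345,\qquad
 \sum_{9\le q\le2w}q^{-1}<\frac{\log w}3.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Apart from $9$, the norm of an odd prime is at least $5$, is congruent
to $1$ or $5$ modulo $12$, and occurs at most twice.  This gives (a).

For $w\ge800$, the first assertion of (b) follows from
\eqref{eq:BMOR}.  At $w=89$, $149$, $241$, $353$, $461$, $641$, the
values of $P(w)$ are $22$, $35$, $51$, $71$, $92$, $115$.  Hence
$P(w)\ge w/7\ge w/\log x$ for $89\le w\le800$.  By \eqref{eq:BMOR},
\[
 \sum_{0.7x<p\le x}\log p
 >0.15x-\frac{0.4x}{\log x}-\frac{0.28x}{\log(0.7x)}>0.05x,
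\]
which gives the second assertion.

The norms from $9$ to $49$ contribute less than $0.0366$, $0.1405$ and
$0.575$ to the three sums in (c).  The other norms lie in the
progressions $53,65,\ldots$ and $61,73,\ldots$.  By convexity, their
contribution to $\sum q^{-s}$, for $s>1$, is at most
\[
 \frac16\left(\int_{47}^\infty v^{-s}\,dv
             +\int_{55}^\infty v^{-s}\,dv\right).
\]
This is less than $0.0066$ for $s=2$ and less than $0.094$ for
$s=3/2$.  Their contribution to the third sum is at most
$\frac13\log(2w/41)$.
\end{proof}

For small $j$, we establish $(R_j)$ using only labels with at most
one odd prime factor.  For an integer $b\ge1$, put
\[
 z:=\lfloor\log_2x\rfloor,\qquad U_b:=z+\sum_{k=1}^bP(x/2^k).
\]

\begin{lemma}\label{lem:low-ranks}
For the class $O$, condition $(R_j)$ holds if $j=1$, if
$j\le1+P(x)-P(X/4)$, or if $j=r+s$ with $s>0$ and
\begin{equation}\label{eq:odd-test}
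 s+\frac X{6s}<P(x)-r+\frac23.
\end{equation}
For the class $E$, it holds if $j\le z$, or if for some $b\ge1$
\begin{equation}\label{eq:even-test}
 j+\frac{bX}{6j-3}<U_b+1-\frac{4b}3.
\end{equation}
\end{lemma}

\begin{proof}
The label $1$ has cost zero.  If $X/4<q\le x$, then the only possible
multiples of $\pi$ in $\Gamma_n$ are $\pi$ and $(1+i)\pi$, so
$c(\pi)\le1$.  This proves the first two assertions.  If
$X/(2s)<q\le x$, then $c(\pi)<r+s$ by \eqref{eq:union} and
\eqref{eq:disc}.  By Lemma~\ref{lem:primes}(a), the number of odd
labels of cost less than $j=r+s$ is therefore at least
\[
 1+P(x)-\frac X{6s}-\frac43.
\]
Under \eqref{eq:odd-test}, this exceeds $j-1$.

The $z$ even labels $(1+i)^k$, $1\le k\le z$, have cost zero.  If
$k\ge1$ and $X/(2j-1)<q\le x/2^k$, then $(1+i)^k\pi$ is a label of cost
less than $j$, again by \eqref{eq:disc}.  Taking $k\le b$ gives at least
\[
 U_b-\frac b3\left(\frac X{2j-1}+4\right)
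\]
even labels of cost less than $j$.  Under \eqref{eq:even-test}, this
exceeds $j-1$.
\end{proof}

The left sides of \eqref{eq:odd-test} and \eqref{eq:even-test} are
convex in $s$ and $j$.  It is therefore enough to check each inequality
at the ends of an interval.

\section{The orders below 1444}
\label{sec:small}

We repeatedly use the following immediate observation.
\begin{equation}\label{eq:extend}
 \parbox{0.82\linewidth}{If $(R_j)$ holds for all $j\le J$, and a set
 $V$ of labels in the class has all its costs at most $J$, then
 $(R_j)$ also holds for all $j\le|V|$.}
\end{equation}

\begin{proposition}\label{prop:tiny}
If $n\le48$, then $O$ and $E$ are well ranked for some $r\ge1$ with
$n\le2^{r+2}$.
\end{proposition}

\begin{proof}
The following array lists the odd prime divisors of each
$a+bi\in Q_7$ by their norms.  An accent marks a prime whose
representative has imaginary part greater than its real part.
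\[
\begin{array}{c|ccccccc}
 b\backslash a&1&2&3&4&5&6&7\\ \hline
 0&-&-&9&-&5,5'&9&49\\
 1&-&5&5'&17&13'&37&5\\
 2&5'&-&13&5&29&5'&53\\
 3&5&13'&9&5'&17'&5,9&29'\\
 4&17'&5'&5&-&41&13&5',13'\\
 5&13&29'&17&41'&5,5'&61&37'\\
 6&37'&5&5',9&13'&61'&9&5,17
\end{array}
\]
For $n\le8$, take $r=1$; all costs are zero.  For $3\le m\le6$, we
compute costs in $Q_{m+1}$, which can only increase them.  The next
table gives the resulting costs of the labels in $Q_m$, with exponents
denoting repetitions, and the largest cost in the same class of
$Q_{m+1}$.
\[
\begin{array}{cc|lc|lc}
 m&r&\text{odd labels}&\max&\text{even labels}&\max\\ \hline
 3&2&0^2,1,2,3&3&0^3,2&2\\
 4&3&0^3,1^2,5^3&7&0^4,1,3^3&3\\
 5&4&0^3,1^3,2,6,7^2,8^2,10&10&0^5,1^2,2,3^2,4^2&6\\
 6&4&0^6,1^2,2,5,6,7,8^2,9^2,12^2&12&0^5,1^3,2^2,3^2,5^5,9&9
\end{array}
\]
The $j$th entry of each list is less than $j$, and each maximum is at
most the length of its list.  Now apply \eqref{eq:extend}.
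\end{proof}

\begin{proposition}\label{prop:middle}
If $49\le n<1444$, then $O$ and $E$ are well ranked for some $r\ge1$
with $n\le2^{r+2}$.
\end{proposition}

\begin{proof}
Here $7\le m\le37$.  We choose $r$ and two bounds $M_9$ and $M_{13}$
from the table below.  The quantities $X$ and $P(X/4)$ are evaluated at
the largest $m$ in each row, and $P(x)$, $z$ and $U_2$ at the smallest.
\[
\begin{array}{c|ccc|cc|ccc}
 m&r&M_9&M_{13}&X&P(X/4)&P(x)&z&U_2\\ \hline
 7&4&3&3&113&7&14&5&15\\
 8&5&5&5&145&9&18&6&20\\
 9&5&6&6&181&13&20&6&24\\
 10&5&7&7&221&16&24&6&27\\
 11\text{--}13&6&10&10&365&22&31&6&31\\
 14\text{--}16&7&15&14&545&31&43&7&45\\
 17\text{--}20&7&25&21&841&45&59&8&59\\
 21\text{--}25&8&36&31&1301&65&86&8&81\\
 26\text{--}31&8&55&45&1985&92&121&9&113\\
 32\text{--}37&9&78&63&2813&125&172&10&155
\end{array}
\]
The multiples of $3$ in $Q_{m+1}$ form a
$\lfloor(m+1)/3\rfloor\times\lceil(m+1)/3\rceil$ array with alternating
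parities, so $e(3),o(3)\le M_9$.  For odd $\delta$ of norm at least
$13$, we have $e(\delta),o(\delta)\le M_{13}$.  This follows from
\eqref{eq:square-upper} if $m\ge8$.  If $m=7$, the quotient has norm at
most $8$, and we use \eqref{eq:norm-lists}.  In every row,
$M_5\ge M_9\ge M_{13}$.

Each row satisfies $P(x)-P(X/4)\ge r+2$.  It satisfies
\eqref{eq:odd-test} at $s=4$ and $s=M_9+M_{13}$, and it satisfies
\eqref{eq:even-test}, with $b=2$, at $j=z+1$ and $j=M_9+M_{13}$.
Fix a class, and put $r':=r$ for $O$ and $r':=0$ for $E$.
Lemma~\ref{lem:low-ranks} gives $(R_j)$ for all
$j\le M_9+M_{13}+r'$.

We now apply \eqref{eq:extend} to four sets of labels in the class.
Prime factors are counted without multiplicity, and costs are bounded
by \eqref{eq:union}.

Let $V_1$ consist of the labels that are coprime to $5$ and have at
most two odd prime factors.  Their costs are at most $M_9+M_{13}+r'$.
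A label coprime to $5$ with more odd prime factors has norm
$9\cdot13^2$, $9\cdot13\cdot17$ or $9\cdot17^2$.  There are at most
$\eta$ such labels, where $\eta:=6$ in the last two rows and
$\eta:=0$ otherwise.  One of the labels $5$ and $5+5i$ lies in the
class and is divisible by both primes of norm $5$.  Hence
\[
 |V_1|\ge N-2M_5+1-\eta.
\]

Form $V_2$ by adjoining to $V_1$ the four labels $2+i$, $1+2i$, $3+4i$,
$4+3i$ in the odd case, and $3+i$, $1+3i$, $4+2i$, $2+4i$ in the even
case.  These labels have costs at most $M_5+r'$.

Let $V_3$ consist of the labels not divisible by $5$, so that
$|V_3|\ge N-M_{13}$.  Since $X<5^2\cdot9\cdot13$, every label has at
most three odd prime factors.  If $m\le16$, then $X<5\cdot9\cdot13$,
and a label in $V_3$ has at most two.  The costs in $V_3$ are thus at
most $M_5+M_9+M'+r'$, where $M':=0$ for $m\le16$ and $M':=M_{13}$
otherwise.

Finally, let $V_4$ be the whole class.  Its costs are at most
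$2M_5+M_9+r'$.

The four applications of \eqref{eq:extend} are valid provided that
\begin{align*}
 3M_5+r'+\eta&\le N+1,\\
 3M_5+M_9+M'+r'+\eta&\le N+5,\\
 2M_5+M_9+M_{13}+r'&\le N.
\end{align*}
These are inequalities between integers.  Since $N-r'\ge n/2-r$ and
$M_5\le n/10+2.4$, they follow from
\[
 r+\eta+5.2<\frac n5,\qquad
 M_9+M'+r+\eta+1.2<\frac n5,\qquad
 M_9+M_{13}+r+3.8<\frac{3n}{10}.
\]
All three hold at the least value of $n$ in each row.
\end{proof}

\section{The remaining orders}
\label{sec:large}

Throughout this section $n\ge1444$, so $m\ge38$.  We take
$r:=\lceil\log_2n\rceil-2$, and hence $r<\log_2h$.  We prove $(R_j)$ for
both classes by dividing the values of $j$ into ranges.

\begin{lemma}\label{lem:range-primes}
Condition $(R_j)$ holds for $j\le1.66h/\log x$.
\end{lemma}

\begin{proof}
Put $L:=x/\log x$.  Since $h<y\le0.527x$, it suffices to treat
$j\le0.88L$.  From $m\ge38$ we have
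\[
 L>198,\qquad X\le2.06x,\qquad X\le0.0755L^2,\qquad
 r\le0.06L,\qquad z\ge10.
\]
We combine Lemma~\ref{lem:low-ranks} with Lemma~\ref{lem:primes}(b).

For $O$, the bound $X/4\le0.7x$ covers $j\le0.1L$.  For the other values
of $j$, the number $s=j-r$ lies between $0.04L$ and $0.88L$.  At both
endpoints the left side of \eqref{eq:odd-test} is less than $0.9L$,
while its right side exceeds $0.94L$.

For $E$, we may assume $j>z$.  Then $2j-1>2\log_2x-1\ge2.74\log x$.
If $j\le0.24L$, the left side of \eqref{eq:even-test} with $b=2$ is less
than $0.75L$, while $U_2\ge10+0.75L$.  If $0.24L\le j\le0.88L$, take
$b=4$.  At both endpoints the left side is less than $15L/16$, while
$U_4\ge10+15L/16$.  Thus \eqref{eq:even-test} holds in both cases.
\end{proof}

For intermediate values of $j$, it is enough to bound the average
cost.

\begin{lemma}\label{lem:range-mean}
Condition $(R_j)$ holds for $a_0h\le j\le a_1h$, where
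\[
 (a_0,a_1):=
 \begin{cases}
  (0.2,\ 0.79),&38\le m\le63,\\
  (0.135,\ 0.79),&64\le m\le400,\\
  (0.09,\ 0.84),&m\ge401.
 \end{cases}
\]
\end{lemma}

\begin{proof}
Put $S:=\sum_{q\ge9}e(\pi)o(\pi)$.  By \eqref{eq:union} and double
counting, at most $(S+2M_5^2)/(j-r)$ labels in the class have cost at
least $j$, provided that $j>r$.  At most $S/(j-r)$ of these are coprime
to $5$.  The class has at least $N-2M_5$ labels coprime to $5$.  Hence,
for $j>r$, condition $(R_j)$ follows from either of
\begin{align}
 (N-2M_5-j)(j-r)&\ge S,\label{eq:mean-sifted}\\
 (N-j)(j-r)&\ge S+2M_5^2.\label{eq:mean-all}
\end{align}

Only primes with $q\le X/2<2y$ contribute to $S$.  For such a prime,
put $v:=y/q>1/2$.  By \eqref{eq:square-upper},
\[
 e(\pi)o(\pi)\le(v+\sqrt v)\left(v+\sqrt v+\tfrac14\right)
 \le v^2+2v^{3/2}+1.61v.
\]
Lemma~\ref{lem:primes}(c) and the inequality $y\le(1+1/m)^2h$ give
\[
 \frac S{h^2}\le\left(1+\frac1m\right)^4
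 \left(0.0432+\frac{0.469}{\sqrt y}+\frac{0.54\log y}y\right).
\]
The right side decreases with $m$.  Together with $h\ge m^2/2$ and
$M_5\le h/5+2.4$, this yields the following bounds.
\begin{equation}\label{eq:ratios}
\begin{array}{c|cccc}
 &S/h^2\le&M_5/h\le&(N-2M_5)/h\ge&r/h\le\\ \hline
 m\ge38&0.0721&0.2034&0.592&0.0132\\
 m\ge64&0.0590&0.2012&0.597&0.0054\\
 m\ge401&0.0454&0.2001&0.5999&0.0003
\end{array}
\end{equation}
Also $N\ge0.999h$.  Substitution verifies \eqref{eq:mean-sifted} at
$j=a_0h$ and $j=0.3h$, and \eqref{eq:mean-all} at $j=0.3h$ and
$j=a_1h$.  Both left sides are concave in $j$, so the intervening
values follow.
\end{proof}

\begin{proposition}\label{prop:upper-middle}
If $38\le m\le10^4$, then $O$ and $E$ are well ranked.
\end{proposition}

\begin{proof}
Checking $m=63$, $400$ and $10^4$ shows that $1.66/\log x\ge a_0$.
The last two lemmas therefore cover all $j\le a_1h$.  It remains to
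show that every cost is at most $a_1h$.  By \eqref{eq:square-upper},
\[
 \frac{\max\{e(\pi),o(\pi)\}}h
 \le\left(\frac{1+1/m}{\sqrt q}+\frac1{\sqrt2\,m}\right)^2.
\]
If $m\le400$, then $X<5^2\cdot9\cdot13^2\cdot17$.  By
\eqref{eq:prime-norms}, a label has at most five odd prime factors.
Using \eqref{eq:union} and \eqref{eq:ratios}, we obtain
\[
 c(t)/h\le2(0.2034)+0.1302+2(0.0920)+0.0132<0.79.
\]
If $401\le m\le10^4$, then $X<5^2\cdot9\cdot13^2\cdot17^2\cdot29$.  A
label has at most seven odd prime factors, and
\[
 c(t)/h\le2(0.2001)+0.1129+2(0.0783)+2(0.0600)+0.0003<0.84.
 \qedhere
\]
\end{proof}

For larger $m$, two ranges of $j$ remain.  We treat both by
inclusion--exclusion.

\begin{proposition}\label{prop:large}
If $m>10^4$, then $O$ and $E$ are well ranked.
\end{proposition}

\begin{proof}
Now $n>10^8$ and $X\le2.01n$.  For odd $\delta$ of norm $d$, both
$e(\delta)$ and $o(\delta)$ differ from $h/d$ by at most
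$3\sqrt{n/d}$.  For $d\le X$ this follows from \eqref{eq:square-upper}
and \eqref{eq:square-lower}, and for $d>X$ both counts are zero.
For any nonzero Gaussian integer $\delta$, define
\[
 \phi(\delta):=\prod_{\pi\mid\delta}\left(1-\frac1q\right),\qquad
 \varepsilon(\delta):=\frac6{\sqrt n}
     \prod_{\pi\mid\delta}\left(1-\frac1{\sqrt q}\right)^{-1},
\]
where, as always, only odd primes are included.  Let $\delta'$ be odd,
coprime to $\delta$, and of norm $d'$.  By inclusion--exclusion, the
number of labels in a given class that are divisible by $\delta'$ and
by no odd prime factor of $\delta$ is
\begin{equation}\label{eq:sieve}
 h\phi(\delta)\left(\frac1{d'}
       +\frac{\theta\,\varepsilon(\delta)}{\sqrt{d'}}\right)
 \qquad\text{for some }\theta\in[-1,1].
\end{equation}

By Lemmas~\ref{lem:range-primes} and~\ref{lem:range-mean}, we need only
consider $1.66h/\log n<j<0.09h$ and $j>0.84h$.

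First suppose that $j=ah$ with $1.66/\log n<a<0.09$.  Put
\[
 \sigma(t):=\sum_{\pi\mid t}\frac1q.
\]
A label has at most $\log X/\log5$ odd prime factors, so
\eqref{eq:union} gives
\[
 c(t)\le h\sigma(t)+\sqrt n\log n<h\sigma(t)+0.05j.
\]
It therefore suffices to find $j$ labels in the class with
$\sigma(t)\le0.95a$.

Put $J:=\lceil1/(4a)\rceil$, so that $3\le J\le0.151\log n+1$.  Let
$\delta$ be the product of the odd primes of norm at most $4J+1$.
Every norm has the form $4k+1$ and occurs at most twice.  Since
$(1+1/(4k))^4\le e^{1/k}\le(2k+1)/(2k-1)$,
\[
 \phi(\delta)\ge\prod_{k=1}^J\left(\frac{4k}{4k+1}\right)^2
 \ge\frac1{\sqrt{2J+1}}.
\]
The norms $5$ and $9$ contribute less than $4.91$ to the product in
$\varepsilon(\delta)$, and each larger norm contributes less than $2$.
Hence
\[
 \varepsilon:=\varepsilon(\delta)
 \le\frac{6\cdot4.91\cdot2^{J-2}}{\sqrt n}\le15n^{-0.395}.
\]
In particular, $\varepsilon<0.011$ and $\varepsilon/\sqrt a<0.035$.

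Let $W$ be the set of labels in the class that are coprime to
$\delta$.  By \eqref{eq:sieve}, we have $|W|\ge0.989h\phi(\delta)$ and
\begin{align*}
 \sum_{t\in W}\sigma(t)
 &\le h\phi(\delta)\sum_{q>4J+1}
       \left(\frac1{q^2}+\frac\varepsilon{q^{3/2}}\right)\\
 &\le h\phi(\delta)\left(\frac1{8J}+\frac\varepsilon{2\sqrt J}\right)
 \le h\phi(\delta)\left(\frac a2+\varepsilon\sqrt a\right)
 \le0.535\,ah\phi(\delta).
\end{align*}
At most $0.564h\phi(\delta)$ labels in $W$ therefore have
$\sigma(t)>0.95a$.  The number of other labels in $W$ is at least
\[
 \frac{0.4h}{\sqrt{2J+1}}\ge\frac{0.4\,ah}{\sqrt{a/2+3a^2}}>ah=j.
\]

Now suppose that $0.84h<j\le N$, and put $u:=N-j+1$.  Then
$1\le u\le0.17h$.  We must show that fewer than $u$ labels in the
class have cost at least $j$.

For $q\ge13$ we have $(1-q^{-1/2})^{-1}\le q^{1/6}$.  For the three
primes of smaller norm, the product of the ratios of these two
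quantities is less than $2$.  Thus every label $t$ satisfies
\[
 \varepsilon(t)\le\frac{12X^{1/6}}{\sqrt n}<0.03.
\]
By \eqref{eq:sieve}, at least $0.97h\phi(t)$ labels in the other class
are coprime to $t$.  Moreover, $1-1/q\ge q^{-1/7}$ for $q\ge5$, so
$\phi(t)\ge X^{-1/7}$ and $r\le0.01h\phi(t)$.  The other class has at
most $N+1$ labels, and hence
\[
 c(t)\le N+1-0.96h\phi(t).
\]
If $c(t)\ge j$, it follows that $\phi(t)\le u/(0.96h)$.

Put $g(\pi):=(1-1/q)^{-3}-1$, so that $g(\pi)\le4.8/q$ and
$\phi(t)^{-3}=\prod_{\pi\mid t}(1+g(\pi))$.  An odd Gaussian integer of
norm $d$ has at most $X/d$ multiples in the class: use
\eqref{eq:disc} if $d\le X$, and note that it has none otherwise.
Expanding the product and summing over the class, we obtain from
Lemma~\ref{lem:primes}(c)
\[
 \sum_t\phi(t)^{-3}\le X\prod_\pi\left(1+\frac{g(\pi)}q\right)
 \le X\exp\bigl(4.8(0.08+0.0432)\bigr)<7.3h.
\]
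The number of labels of cost at least $j$ is consequently at most
\[
 7.3h\left(\frac u{0.96h}\right)^3<8.3(0.17)^2u<u.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:tiny}, \ref{prop:middle},
\ref{prop:upper-middle} and~\ref{prop:large}, the coprime graph of
$\Gamma_n$ satisfies the hypotheses of Theorem~\ref{thm:two-classes}
for every $n$.  It therefore contains every tree of order $n$, and
such a copy is a Gaussian prime labeling.
\end{proof}

\begin{remark}
Every forest is a spanning subgraph of a tree, so
Theorem~\ref{thm:main} also holds for forests.  The proof produces a
labeling in polynomial time.  One forms the partition in
Lemma~\ref{lem:balance}, sorts each class by cost, and labels the
vertices in one pass as in Lemma~\ref{lem:greedy}.
\end{remark}

\end{document}
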